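\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\bfk}{\mathbf k}
\newcommand{\calq}{\mathcal Q}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Rota-Baxter operators on function algebras]{Rota-Baxter operators on function algebras, integration along trees and Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous Rota-Baxter operators of every weight on the algebra $C(X)$, for every second countable locally compact space $X$. Over the reals, the operators of weight zero are exactly the integrals along a real tree. Over the complex numbers one further type occurs, the planar Cauchy transform, and we determine how the two types combine. Operators of nonzero weight are finite sums along a forest. We also obtain results on polynomial algebras in any number of variables.
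\end{abstract}

\subjclass[2020]{17B38, 47B48, 47G10, 46J10}
\keywords{Rota-Baxter operator, Volterra operator, real tree, Cauchy transform, double product}

\maketitle
\tableofcontents

\section{Introduction}

The Rota-Baxter equation was isolated by Baxter~\cite{Ba} in the theory of random walks, and was soon taken up by Atkinson~\cite{At} and Miller~\cite{Mi} in the setting of Banach algebras. Rota~\cite{Ro} and Cartier~\cite{Ca} made it a subject of algebra and combinatorics. It has since become a tool for the Yang-Baxter equation and for renormalization; see the monograph~\cite{Guo}. Two examples have guided this development: the indefinite integral, which has weight zero, and partial summation, which has nonzero weight.

Zheng, Guo and Rosenkranz~\cite{ZGR} asked to what extent the equation forces an operator to be an integral. They conjectured that every injective operator of weight zero on $\RR[x]$ has the form $f\mapsto\int_a^x rf$. This was proved by Gubarev and Perepechko~\cite{GP}, and Gubarev~\cite{Gu2} has recently found the injective operators of nonzero weight. Monomial operators were classified by Yu~\cite{Yu} in one variable, and in part by Khodzitskii~\cite{Kh1,Kh2} in two.

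The same question arises on the algebra $C(X)$ of continuous functions, the natural domain of an integral. For averaging operators, the representation theorem on $C(X)$ goes back to Birkhoff~\cite{Bi} and Kelley~\cite{Ke}. For Rota-Baxter operators the answer is known on sums of fields~\cite{Br,AB,Gu1}. When $X$ is finite, the operators of weight zero vanish and the others correspond to two-coloured rooted trees. Volterra operators on an interval and Rota-Baxter $C^*$-algebras are studied in~\cite{GGL} and~\cite{LW}, but we know of no classification even for $X=[0,1]$.

In this paper we answer the question for all continuous operators on $C(X)$, where $X$ is any second countable locally compact space. The weight is arbitrary, and we assume no injectivity, positivity or regularity of the kernel. Over $\RR$, an operator has weight zero if and only if it has the form
\[
Vf(x)=\int_{\pi(y)\le\pi(x)}f(y)\,dm(y),
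\]
where $\pi$ maps $X$ to a rooted real tree and $m$ is a measure that vanishes on the fibres of $\pi$ (Theorem~\ref{thm:real}). So on real functions the Rota-Baxter equation characterizes indefinite integration. Over $\CC$ it does not, because the inverse of $\partial/\partial\bar z$ satisfies the equation as well. We show that this is the only new phenomenon. Every operator of weight zero decomposes uniquely as
\[
Pf(x)=Vf(x)+\sum_Q\int\frac{f(y)\,dm_Q(y)}{\zeta_Q(x)-\zeta_Q(y)},
\]
with maps $\zeta_Q$ from $X$ to the Riemann sphere, and we determine which such sums occur (Theorem~\ref{thm:complex}). For nonzero weight, over either field, every operator is a finite signed sum over the predecessors of $x$ in a forest (Theorem~\ref{thm:nonzero}).

Our starting point is the idea of~\cite{ZGR} to study the multiplicative functionals of the double product. Here these functionals are measures, and we show that Lebesgue decomposition preserves them. Their densities therefore satisfy a scalar associative Yang-Baxter equation, which we solve for measurable functions. The basic solution $\zeta(z)/(\zeta(z)-\zeta(y))$ is familiar from work on that equation~\cite{Po,OP}, and its degenerations parallel the chains of projective lines of Losev and Manin~\cite{LM}. The quadratic identity for Cauchy transforms is also known in complex analysis~\cite[Section~2]{MPV}. What is new is the converse.

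Section~\ref{sec:basic} sets up the language of kernels and the two basic constructions. Section~\ref{sec:nonzero} treats nonzero weight. Section~\ref{sec:zero} treats weight zero, first over $\CC$ and then over $\RR$, and shows that continuity cannot be omitted from the complex classification. In Section~\ref{sec:poly} we return to polynomials and extend the differential law of~\cite{ZGR} to arbitrary operators of weight zero in several variables.

\section{Basic concepts and constructions}\label{sec:basic}

\noindent{\bf Notation.} Throughout, $X$ is a second countable locally compact Hausdorff space, and $\PP=\CC\cup\{\infty\}$. The algebra $C(X)$, real or complex, has the topology of uniform convergence on compact sets, and $C_0(X)$ has the supremum norm. We write $M(X)$ for the finite complex Borel measures, with the total variation norm. Null sets of $\mu$ are those of $|\mu|$. The part of $\nu$ that is absolutely continuous with respect to $\mu$ is denoted by $r_\mu(\nu)$. We write $\nu\le\mu$ if $\nu$ is the restriction $\mu|_F$ of $\mu$ to a Borel set $F$. For a measure $\sigma$ on $X\times X$, we let $\sigma^t$ be its image under the flip, and we call $\sigma$ \emph{antisymmetric} if $\sigma^t=-\sigma$.

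A family $(\alpha_u)$ in $M(X)$ is \emph{Borel} if $u\mapsto\alpha_u(F)$ is Borel for each Borel set $F$. We use Doob's theorem on measurable densities~\cite[V.58]{DM}: for Borel families $(\alpha_u)$ and $(\beta_u)$, the Lebesgue decomposition can be written $\alpha_u=k(u,\cdot)\beta_u+\alpha_u|_{N_u}$, where $N_u$ is $\beta_u$-null and both $k$ and $\{(u,z)\mid z\in N_u\}$ are Borel. In particular $\|\alpha_u\|$ is a Borel function of $u$.

\begin{defn}
A linear operator $P$ on a commutative algebra is a {\bf Rota-Baxter operator of weight $\lambda$} if
\begin{equation}\label{eq:RB}
P(f)P(g)=P\big(fP(g)+gP(f)+\lambda fg\big)\quad\text{for all }f,g.
\end{equation}
\end{defn}

\begin{defn}
A {\bf kernel} on $X$ is a Borel family $P=(\mu_x)_{x\in X}$ in $M(X)$ such that $\|P\|_{\mu_x}<\infty$ for all $x$. Here $\|P\|_\mu$ is the $\mu$-essential supremum of $y\mapsto\|\mu_y\|$. We put $Pf(x)=\int f\,d\mu_x$.
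\end{defn}

By the Riesz representation theorem, every bounded operator on $C_0(X)$ is given by a unique kernel. So is every continuous operator on $C(X)$: then $\mu_x$ has compact support and $\|\mu_y\|$ is bounded on compact sets. We shall work with arbitrary kernels, which covers both cases.

Fix a kernel $P$ and a weight $\lambda$. If $\|P\|_\mu<\infty$, then $\mu\ltimes P:=\mu(dy)\mu_y(dz)$ is a finite measure on $X\times X$. We call such a $\mu$ a {\bf character} if
\begin{equation}\label{eq:char}
\mu\otimes\mu=\mu\ltimes P+(\mu\ltimes P)^t+\lambda\,\Delta_*\mu,
\end{equation}
where $\Delta$ is the diagonal map. Let $\Sigma$ be the set of characters. Taking norms gives
\begin{equation}\label{eq:norm}
\|\mu\|\le2\|P\|_\mu+|\lambda|\quad\text{for }\mu\in\Sigma.
\end{equation}

Integrating $f(y)g(z)$ against Eq.~\eqref{eq:char} says that $\mu$ is multiplicative for the double product $fP(g)+gP(f)+\lambda fg$. Such test functions determine measures on $X\times X$. Hence an operator as above satisfies Eq.~\eqref{eq:RB} if and only if $\mu_x\in\Sigma$ for all $x$. We call any kernel with this property a {\bf Rota-Baxter kernel}.

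We next introduce the two constructions of weight zero. A \emph{rooted real tree} is a partially ordered set $T$ with a least element $o$, greatest lower bounds $s\wedge t$, and a height function $\hgt$ that maps each segment $[o,t]=\{s\mid s\le t\}$ isomorphically onto the interval $[0,\hgt t]$. The metric $\hgt s+\hgt t-2\hgt(s\wedge t)$ makes $T$ an $\RR$-tree in the usual sense.

\begin{defn}\label{defn:VC}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\pi$ be a map from $X$ to a rooted real tree $T$ such that all the sets $X_t=\pi^{-1}[o,t]$ are Borel. A {\bf measure along $T$} is a family $m=(m_t)_{t\in T}$ in $M(X)$ such that $m_s=m_t|_{X_s}$ whenever $s\le t$, and every fibre of $\pi$ is null for every $m_t$. If the family $v_x=m_{\pi(x)}$ is Borel, we call it a {\bf Volterra kernel} and write
\[
Vf(x)=\int_{\pi(y)\le\pi(x)}f\,dm .
\]
\item Let $\zeta\colon X\to\PP$ be Borel. Let $m\ne0$ be a $\sigma$-finite complex measure, that is, a positive $\sigma$-finite measure $|m|$ times a unimodular function. Suppose that $m$ is carried by $\{\zeta\ne\infty\}$ and that
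\[
\sup_{c\in\CC}\int\frac{d|m|}{|c-\zeta|}<\infty .
\]
The {\bf Cauchy kernel} of $(m,\zeta)$ is $c_x=m/(\zeta(x)-\zeta)$, read as $0$ when $\zeta(x)=\infty$.
\end{enumerate}
\end{defn}

The bound in (b) implies that every fibre of $\zeta$ is $m$-null.

\begin{prop}\label{pp:VC}
Volterra kernels and Cauchy kernels are Rota-Baxter kernels of weight zero.
\end{prop}

\begin{proof}
For a Volterra kernel put $h=\hgt\circ\pi$. Then $v_x\ltimes V$ is the restriction of $v_x\otimes v_x$ to $\{h(z)\le h(y)\}$, and the set $\{h(z)=h(y)\}$ is null. This gives Eq.~\eqref{eq:char}. For a Cauchy kernel, compare densities with respect to $m\otimes m$ and use
\[
\frac1{(c-p)(c-q)}=\frac1{(c-p)(p-q)}+\frac1{(c-q)(q-p)}
\]
with $c=\zeta(x)$, $p=\zeta(y)$ and $q=\zeta(z)$.
\end{proof}

\section{Rota-Baxter operators of nonzero weight on $C(X)$}\label{sec:nonzero}

A \emph{forest} on $X$ is a strict partial order $\prec$ in which the predecessors of each point form a finite chain. For finite $X$ the next theorem is in~\cite{Gu1}. The point of the general case is that the weight excludes any diffuse part.

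\begin{theorem}\label{thm:nonzero}
Let $\lambda\ne0$. A kernel $P$ is a Rota-Baxter kernel of weight $\lambda$ if and only if there are a forest $\prec$ on $X$ and a map $\varepsilon\colon X\to\{1,-1\}$ such that
\begin{equation}\label{eq:forest}
Pf(x)=\lambda\sum_{y\prec x}\varepsilon(y)f(y)+\lambda\,\frac{\varepsilon(x)-1}{2}\,f(x).
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be a Rota-Baxter kernel and put $a(y)=\mu_y(\{y\})$. For $\mu\in\Sigma$, restricting Eq.~\eqref{eq:char} to the diagonal gives
\[
\mu(\{y\})=2a(y)+\lambda\quad\text{for $\mu$-almost all }y.
\]
In particular this holds at every atom of $\mu$. Taking $\mu=\mu_y$ shows that $a(y)\in\{0,-\lambda\}$. So $2a+\lambda=\lambda\varepsilon$ with $\varepsilon=\pm1$. It follows that each $\mu\in\Sigma$ is carried by atoms of mass $\pm\lambda$, and
\[
\mu=\lambda\sum_{y\in F(\mu)}\varepsilon(y)\delta_y\quad\text{for a finite set }F(\mu).
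\]

Write $z\prec y$ if $z\ne y$ and $z\in F(\mu_y)$. At a point $(y,z)$ with $y\ne z$, Eq.~\eqref{eq:char} reads
\[
\mu(\{y\})\mu(\{z\})=\mu(\{y\})\mu_y(\{z\})+\mu(\{z\})\mu_z(\{y\}).
\]
This says two things. The set $F(\mu)$ contains the predecessors of each of its points. And for distinct $y,z\in F(\mu)$, exactly one of $y\prec z$ and $z\prec y$ holds.

Apply this to $F=F(\mu_x)$. If $y\prec x$ and $x\prec y$, then $x,y\in F$, which is impossible. If $z\prec y\prec x$, then $z\in F$ and $z\ne x$, so $z\prec x$. The predecessors of $x$ lie in $F$ and are therefore pairwise comparable. Thus $\prec$ is a forest and Eq.~\eqref{eq:forest} holds.

Conversely, Eq.~\eqref{eq:forest} gives $\mu_x=\lambda\sum_{y\in F}\varepsilon(y)\delta_y$, where $F$ is a finite chain containing the predecessors of its points. The computations above, read backwards, verify Eq.~\eqref{eq:char} at each point of $X\times X$.
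\end{proof}

\begin{coro}
Let $P$ be a bounded Rota-Baxter operator of weight $\lambda\ne0$ on $C_0(X)$. Then $\big(P(P+\lambda)\big)^N=0$ for $N>\|P\|/|\lambda|$. If the complex algebra $C_0(X)$ is the vector space direct sum of two closed subalgebras, then both are closed under conjugation.
\end{coro}

\begin{proof}
A point has at most $\|P\|/|\lambda|$ predecessors, and $P(P+\lambda)f(x)$ involves only the values of $f$ at the predecessors of $x$. For the second claim, the two projections are bounded Rota-Baxter operators of weight $-1$, so their kernels $(\mu_x)$ are real by Eq.~\eqref{eq:forest}.
\end{proof}

\section{Rota-Baxter operators of weight zero on $C(X)$}\label{sec:zero}

In this section $\lambda=0$. Up to Lemma~\ref{lem:volterra} we fix a complex Rota-Baxter kernel $P=(\mu_x)$.

\subsection{The structure of a character}

We begin by showing that characters are stable under Lebesgue decomposition.

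\begin{lemma}\label{lem:leb}
Let $\mu,\nu\in\Sigma$.
\begin{enumerate}[(a)]
\item A $\mu$-null set is $\mu_y$-null for $\mu$-almost all $y$.
\item The measure $\nu'=r_\mu(\nu)$ is a character, and $r_\mu(\mu_z)=\nu'$ for $(\nu-\nu')$-almost all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ be $\mu$-null. On $X\times N$ both $\mu\otimes\mu$ and $(\mu\ltimes P)^t$ vanish. Hence so does $\mu\ltimes P$, and with it its total variation $|\mu|(dy)|\mu_y|(dz)$.

(b) Let $N$ be a $\mu$-null set carrying $\nu''=\nu-\nu'$, and let $N^c$ be its complement. By (a), $\nu'\ltimes P$ is carried by $N^c\times N^c$. So the restriction to $N^c\times N^c$ of Eq.~\eqref{eq:char} for $\nu$ is Eq.~\eqref{eq:char} for $\nu'$. Its restriction to $N\times N^c$ is
\[
\nu''\otimes\nu'=\nu''(dz)\,\mu_z|_{N^c}(dw).
\]
Thus $\mu_z|_{N^c}=\nu'$ for $\nu''$-almost all $z$. Now apply $r_\mu$.
\end{proof}

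Fix a character $\mu$. In the rest of this subsection, ``almost all'' refers to $|\mu|$ and its powers unless another measure is named. Write
\[
\mu_y=k(y,\cdot)\mu+\rho_y,\qquad \rho_y\perp\mu,\qquad \sigma=\mu(dy)\rho_y(dz),
\]
with $k$ Borel. For $\varphi\in L^1(|\mu|)$, the Lebesgue decomposition of $(\varphi\mu)\ltimes P$ with respect to $\mu\otimes\mu$ is $\varphi(y)k(y,z)\,\mu\otimes\mu+\varphi(y)\sigma$. Taking $\varphi=1$, we see that Eq.~\eqref{eq:char} for $\mu$ amounts to
\begin{equation}\label{eq:unit}
k(y,z)+k(z,y)=1\ \text{ almost everywhere},\qquad \sigma^t=-\sigma .
\end{equation}
In particular both marginals of $|\sigma|$ are absolutely continuous with respect to $\mu$. For general $\varphi$, it follows that $\varphi\mu$ is a character if and only if
\begin{equation}\label{eq:phi}
\varphi(z)\varphi(w)=\varphi(z)k(z,w)+\varphi(w)k(w,z)\ \text{ almost everywhere}
\end{equation}
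and $\varphi(y)=\varphi(z)$ for $\sigma$-almost all $(y,z)$. By Lemma~\ref{lem:leb}(b) we may take $\varphi=k(y,\cdot)$. This gives the Yang-Baxter equation
\begin{equation}\label{eq:YB}
k(y,z)k(y,w)=k(y,z)k(z,w)+k(y,w)k(w,z).
\end{equation}

\begin{lemma}\label{lem:normal}
There are Borel functions $\tau\colon X\to\RR$ and $\zeta\colon X\to\CC\setminus\{0\}$ such that, for almost all $(y,z)$,
\begin{equation}\label{eq:normal}
k(y,z)=\begin{cases}1,&\tau(z)<\tau(y),\\[2pt]
\dfrac{\zeta(z)}{\zeta(z)-\zeta(y)},&\tau(z)=\tau(y),\\[8pt]
0,&\tau(z)>\tau(y).\end{cases}
\end{equation}
Moreover $\tau(y)=\tau(z)$ and $\zeta(y)=\zeta(z)$ for $\sigma$-almost all $(y,z)$. If $k$ is real, then $\zeta$ can be chosen real.
\end{lemma}

\begin{proof}
Put $S(y)=\{z\mid k(y,z)\ne0\}$ and $\tau(y)=|\mu|(S(y))$. By Eq.~\eqref{eq:YB}, for almost all triples the conditions $k(y,z)\ne0$ and $k(z,w)\ne0$ imply $k(y,w)\ne0$. So for almost all $(y,z)$ with $k(y,z)\ne0$, we have $S(z)\subseteq S(y)$ up to a null set, and hence $\tau(z)\le\tau(y)$. With Eq.~\eqref{eq:unit} this gives the first and third lines of Eq.~\eqref{eq:normal}.

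Call a level set of $\tau$ a {\bf plateau} if it has positive measure. There are countably many plateaus, and almost every pair with $\tau(y)=\tau(z)$ lies in one of them. Put $\zeta=1$ outside the plateaus.

Let $L$ be a plateau. For almost all $(y,z)\in L^2$, one of $k(y,z)$ and $k(z,y)$ is nonzero. Then $S(y)$ and $S(z)$ are nested and of equal measure, so they agree up to a null set. By Fubini's theorem, there is one set $S$ that agrees in this sense with $S(y)$ for almost all $y\in L$. Both $k(y,z)$ and $k(z,y)$ vanish almost everywhere on $(L\setminus S)^2$, so $L\setminus S$ is null. Thus $k\ne0$ almost everywhere on $L^2$.

In view of Eq.~\eqref{eq:unit}, Eq.~\eqref{eq:YB} is equivalent to
\[
k(y,z)k(z,w)k(w,y)=-k(z,y)k(w,z)k(y,w).
\]
So on $L$ the function $R(y,z)=-k(z,y)/k(y,z)$ satisfies $R(y,z)R(z,w)R(w,y)=1$ and $R(z,y)=1/R(y,z)$. Fix a generic $w\in L$ and put $\zeta(y)=R(y,w)$. Then $R(y,z)=\zeta(y)/\zeta(z)$. Since $1-R=1/k$, the second line of Eq.~\eqref{eq:normal} follows.

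Outside a $\mu$-null set, $\tau(y)$ and $\zeta(y)$ are determined by the measure $r_\mu(\mu_y)=k(y,\cdot)\mu$. Lemma~\ref{lem:leb}(b) with $\nu=\mu_y$ shows that $r_\mu(\mu_z)=r_\mu(\mu_y)$ for $\sigma$-almost all $(y,z)$. Both marginals of $|\sigma|$ vanish on $\mu$-null sets, so the assertion about $\sigma$ follows.
\end{proof}

For $t\in\RR$ and $c\in\PP$, define
\[
\varphi_{t,c}=\one_{\{\tau<t\}}+\one_{\{\tau=t\}}\,\frac{\zeta}{\zeta-c},
\]
where the fraction is $0$ for $c=\infty$. Lemma~\ref{lem:normal} says that
\begin{equation}\label{eq:proj}
r_\mu(\mu_y)=\varphi_{\tau(y),\zeta(y)}\,\mu\quad\text{for almost all }y.
\end{equation}

\begin{prop}\label{pp:chain}
The characters that are absolutely continuous with respect to $\mu$ are exactly the measures $\varphi_{t,c}\mu$. For every plateau $L$ and every $c\in\CC$,
\begin{equation}\label{eq:pot}
\int_L\frac{|\zeta|}{|\zeta-c|}\,d|\mu|\le2\|P\|_\mu .
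\end{equation}
\end{prop}

\begin{proof}
Let $\varphi\ne0$ satisfy Eq.~\eqref{eq:phi}. For $\tau(w)<\tau(z)$ the equation reads $\varphi(z)\varphi(w)=\varphi(z)$. Let $t$ be the essential supremum of $\tau$ on $\{\varphi\ne0\}$. Then $\varphi=1$ almost everywhere on $\{\tau<t\}$ and $\varphi=0$ almost everywhere on $\{\tau>t\}$.

Suppose that $L=\{\tau=t\}$ is a plateau. If $\varphi$ vanishes on a subset of $L$ of positive measure, then it vanishes almost everywhere on $L$, by Eq.~\eqref{eq:phi} and because $k\ne0$ on $L^2$. Otherwise we may divide by $\varphi(z)\varphi(w)$ and get
\[
\zeta(w)-\zeta(z)=\frac{\zeta(w)}{\varphi(w)}-\frac{\zeta(z)}{\varphi(z)} .
\]
So $\zeta-\zeta/\varphi$ is a constant $c$ on $L$. In all cases $\varphi=\varphi_{t,c}$ for some $c\in\PP$.

Conversely, each $\varphi_{t,c}$ satisfies Eq.~\eqref{eq:phi}, by the same computations and Eq.~\eqref{eq:unit}. It is a function of $(\tau,\zeta)$, so it takes the same value at $y$ and $z$ for $\sigma$-almost all $(y,z)$. Thus $\varphi_{t,c}\mu$ is a character as soon as $\varphi_{t,c}$ is integrable. In that case Eq.~\eqref{eq:pot} follows from Eq.~\eqref{eq:norm}.

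The area integral of $|\zeta|/|\zeta-c|$ over a disc $|c|\le R$ is bounded independently of $\zeta$. By Fubini's theorem, $\varphi_{t,c}$ is therefore integrable for a dense set of $c\in\CC$. Fatou's lemma extends Eq.~\eqref{eq:pot} to all $c$.
\end{proof}

\subsection{Complex case}

We now compare different characters. For a plateau $L$ of a character $\mu$, we call $\mu|_L$ a {\bf block} of $\mu$. Two measures are \emph{equivalent} if they have the same null sets.

\begin{lemma}\label{lem:block}
Let $\mu,\nu\in\Sigma$. A block of $\mu$ is either singular to $\nu$ or equivalent to a block of $\nu$.
\end{lemma}

\begin{proof}
Call a nonzero measure $\alpha$ \emph{reciprocal} if $\alpha\ll\mu_y$ for $\alpha$-almost all $y$. This property involves only $P$ and the null sets of $\alpha$. A nonzero restriction $\mu|_F$ is reciprocal if and only if $k\ne0$ almost everywhere on $F^2$. By Lemma~\ref{lem:normal}, this means that $F$ lies in one plateau, up to a null set.

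Let $\alpha$ be a block of $\mu$ that is not singular to $\nu$. By Lemma~\ref{lem:leb}(b) and Proposition~\ref{pp:chain}, we have $r_\mu(\nu)=\varphi_{t,c}\mu$. On a plateau, $\varphi_{t,c}$ vanishes either everywhere or almost nowhere. So $\alpha\ll\nu$. As $\alpha$ is reciprocal, $\alpha\ll\alpha'$ for a block $\alpha'$ of $\nu$. By symmetry, $\alpha'\ll\alpha''$ for a block $\alpha''$ of $\mu$. Distinct blocks of $\mu$ are mutually singular, so $\alpha''=\alpha$.
\end{proof}

Let $\calq$ be the set of equivalence classes of blocks of characters. For each $Q\in\calq$ choose a representative $\mu|_L$, with its function $\zeta$, and put $m_Q=-\zeta\mu|_L$. By Lemma~\ref{lem:block}, the measures $m_Q$ are mutually singular. By Lemma~\ref{lem:leb}(b) and Proposition~\ref{pp:chain}, for every $y\in X$ there is a unique $\zeta_Q(y)\in\PP$ such that
\[
c_{Q,y}:=r_{m_Q}(\mu_y)=\frac{m_Q}{\zeta_Q(y)-\zeta}.
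\]
The function $\zeta_Q$ is Borel, since $\zeta_Q(y)=\zeta(z)\big(1-1/k(y,z)\big)$ for almost all $z\in L$. It equals $\zeta$ almost everywhere on $L$, by Eq.~\eqref{eq:proj}. In view of Eq.~\eqref{eq:pot}, the family $(c_{Q,y})$ is the Cauchy kernel of $(m_Q,\zeta_Q)$.

For $\nu\in\Sigma$, let $v(\nu)$ be the restriction of $\nu$ to the complement of its plateaus. By Lemma~\ref{lem:block}, this is the part of $\nu$ that is singular to all $m_Q$. With $v_x=v(\mu_x)$ we get
\begin{equation}\label{eq:sum}
\mu_x=v_x+\sum_{Q\in\calq}c_{Q,x}.
\end{equation}

Our next goal is to prove that $(v_x)$ is a Volterra kernel. We use the following fact about measures $\alpha$ and $\beta$:
\begin{equation}\label{eq:meet}
\text{if }r_\beta(\alpha)\le\beta,\text{ then }r_\beta(\alpha)=r_\alpha(\beta).
\end{equation}
Indeed, $\gamma=r_\beta(\alpha)$ is then a restriction of both measures. So $\beta-\gamma$ is singular to $\gamma$ and to $\alpha-\gamma$, and hence to $\alpha$.

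\begin{lemma}\label{lem:tree}
The set $T=v(\Sigma)$, ordered by restriction, is a rooted real tree with $\hgt b=\|b\|$ and $a\wedge b=r_b(a)$. For $b\in T$, the function $z\mapsto\|v_z\wedge b\|$ maps $|b|$ to Lebesgue measure on $[0,\|b\|]$. The element $b^s\le b$ of height $s$ is the restriction of $b$ to $\{z\mid\|v_z\wedge b\|\le s\}$.
\end{lemma}

\begin{proof}
Let $b=v(\nu)$, and let $\tau$ and $\varphi_{t,c}$ refer to $\nu$. The \emph{cuts} $b|_{\{\tau\le t\}}=v(\varphi_{t,0}\nu)$ belong to $T$. All level sets of $\tau$ are $b$-null. So the cuts form a chain, which the norm maps isomorphically onto $[0,\|b\|]$.

Let $a=v(\mu)$ be another element of $T$. Since $b$ is singular to all blocks, $r_b(a)=r_b(\mu)$. As $r_\nu(\mu)=\varphi_{t,c}\nu$ for some $t$ and $c$, we get $r_b(a)=\varphi_{t,c}b$, which is a cut of $b$. In particular every $a\le b$ in $T$ is a cut of $b$. Also $r_b(a)$ is a common restriction of $a$ and $b$, and every common restriction is a restriction of it. This proves the first assertion.

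By Eq.~\eqref{eq:proj}, $v_z\wedge b=b|_{\{\tau\le\tau(z)\}}$ for $b$-almost all $z$. Thus $\|v_z\wedge b\|$ is the value at $\tau(z)$ of the distribution function of $\tau$ under $|b|$. This distribution function is continuous, and the remaining assertions follow.
\end{proof}

It remains to see that $b\in T$ is carried by the points $z$ with $v_z\le b$. For this we use the antisymmetry of $\sigma$.

\begin{lemma}\label{lem:volterra}
If $\mu\in\Sigma$, then $v_y\le v(\mu)$ for $\mu$-almost all $y$. The family $(v_x)$ is a Volterra kernel.
\end{lemma}

\begin{proof}
Let $D$ be the set of pairs $(y,z)$ with $r_{\mu_y}(\mu_z)\le\mu_y$. It is Borel by Doob's theorem, and symmetric by Eq.~\eqref{eq:meet}. Apply Eq.~\eqref{eq:proj} to the character $\mu_y$. It shows that, for $\mu_y$-almost all $z$, we have $(y,z)\in D$ exactly when $z$ lies in no plateau of $\mu_y$. Thus $v_y$ is the restriction of $\mu_y$ to $\{z\mid(y,z)\in D\}$. In particular $(v_y)$ is a Borel family.

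Put $a=v(\mu)$. Since $v_y$ is singular to the blocks of $\mu$, its part singular to $\mu$ is $v_y-v_y\wedge a$. Therefore the measure
\[
\sigma'=\sigma|_D=\mu(dy)\,(v_y-v_y\wedge a)(dz)
\]
is antisymmetric, by Eq.~\eqref{eq:unit} and the symmetry of $D$. We must show that it vanishes.

Put $s_0(y)=\|v_y\wedge a\|$ and $s(y,z)=\|v_y\wedge v_z\|$. These functions are Borel, because $2\|a\wedge b\|=\|a\|+\|b\|-\|a-b\|$ in $T$. By Lemma~\ref{lem:tree}, $v_y-v_y\wedge a$ is the restriction of $v_y$ to $\{s(y,\cdot)>s_0(y)\}$.

Let $g$ be a bounded Borel function. The function $s\mapsto\int g\,dv_y^s$ is Lipschitz on $[0,\|v_y\|]$ with constant $\|g\|_\infty$. Let $\gamma_g(y,s)$ be its left derivative where this exists, and $0$ elsewhere. Then $\gamma_g$ is bounded and Borel, and $s(y,\cdot)$ maps the measure $gv_y$ to $\gamma_g(y,s)\,ds$. Since $v_y^s=v_z^s$ for $s\le s(y,z)$, the function $\gamma_g(y,s(y,z))$ is symmetric in $y$ and $z$. Define
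\[
\langle g,u\rangle_y=\int_{s_0(y)}^{\|v_y\|}\gamma_g(y,s)\,\overline{\gamma_u(y,s)}\,ds .
\]
For bounded Borel functions $f,g,u$ we then have
\[
\int f(y)g(z)\,\overline{\gamma_u(y,s(y,z))}\,d\sigma'=\int f(y)\langle g,u\rangle_y\,d\mu(y).
\]
The left side changes sign when $f$ and $g$ are exchanged. Hence
\begin{equation}\label{eq:skew}
\int f(y)\langle g,u\rangle_y\,d\mu(y)=-\int g(y)\langle f,u\rangle_y\,d\mu(y).
\end{equation}

Choose a unimodular function $e$ with $e\mu=|\mu|$. Taking $f=g=u=e$ in Eq.~\eqref{eq:skew} gives $\int\langle e,e\rangle_y\,d|\mu|=0$. So $\langle e,g\rangle_y=0$ almost everywhere, for every $g$. Taking $f=e$ and $u=g$ now gives $\int\langle g,g\rangle_y\,d|\mu|=0$. Therefore
\[
\int g\,d(v_y-v_y\wedge a)=\int_{s_0(y)}^{\|v_y\|}\gamma_g(y,s)\,ds=0\quad\text{for $\mu$-almost all }y.
\]
Letting $g$ run through a countable family that determines measures, we obtain $v_y=v_y\wedge a$ almost everywhere. This is the first assertion.

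Finally put $\pi(x)=v_x$, and $m_b=b$ for $b\in T$. The set $X_b=\{z\mid\|v_z\wedge b\|=\|v_z\|\}$ is Borel, and it carries $b$ by the first assertion. On $X_b$ we have $\hgt\pi(z)=\|v_z\wedge b\|$. So Lemma~\ref{lem:tree} shows that $(m_b)$ is a measure along $T$.
\end{proof}

To describe which sums~\eqref{eq:sum} occur, we now start from arbitrary summands. Let $(v_x)$ be a Volterra kernel, and let $(c_{Q,x})$, for $Q\in\calq$, be the Cauchy kernels of pairs $(m_Q,\zeta_Q)$. Suppose that the $m_Q$ are singular to each other and to all $v_x$, and that Eq.~\eqref{eq:sum} converges in norm and defines a kernel. We call this kernel a {\bf Volterra-Cauchy sum}. For each $x$, the set $\calq_x=\{Q\mid\zeta_Q(x)\ne\infty\}$ is then countable.

\begin{defn}\label{defn:ord}
A Volterra-Cauchy sum is {\bf ordered} if for each $x$ there are a Borel function $\tau\colon X\to\RR$ and distinct real numbers $t_Q$, for $Q\in\calq_x$, with the following properties. Put $t_Q=+\infty$ for $Q\notin\calq_x$.
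\begin{enumerate}[(a)]
\item The level sets of $\tau$ are $v_x$-null, and $m_Q$ is carried by $\{\tau=t_Q\}$ for $Q\in\calq_x$.
\item For $\mu_x$-almost all $y$, we have $v_y=v_x|_{\{\tau<\tau(y)\}}$.
\item For each $Q$ and $\mu_x$-almost all $y$, we have $\zeta_Q(y)=\infty$ if $\tau(y)<t_Q$, and $\zeta_Q(y)=\zeta_Q(x)$ if $\tau(y)>t_Q$.
\end{enumerate}
It is {\bf balanced} if, for each $x$, the measure $\mu_x(dy)\sum_{Q\notin\calq_x}c_{Q,y}(dz)$ is antisymmetric.
\end{defn}

In an ordered sum, the way from the root to $x$ is a chain of arcs and Riemann spheres. It enters the sphere $Q$ at $\infty$ and leaves it at $\zeta_Q(x)$. Balance concerns the spheres that branch off this chain. We can now state the classification.

\begin{theorem}\label{thm:complex}
A complex kernel is a Rota-Baxter kernel of weight zero if and only if it is an ordered and balanced Volterra-Cauchy sum. The Volterra kernel and the set of Cauchy kernels in the sum are unique.
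\end{theorem}

\begin{proof}
Let $P$ be a Rota-Baxter kernel. By Eq.~\eqref{eq:sum} and Lemma~\ref{lem:volterra}, it is a Volterra-Cauchy sum. Fix $x$, and take $\tau$ from Lemma~\ref{lem:normal} for $\mu=\mu_x$. By Lemma~\ref{lem:block}, the measures $c_{Q,x}$ with $Q\in\calq_x$ are the blocks of $\mu_x$. Let $t_Q$ be the value of $\tau$ on the corresponding plateau. Then (a) holds.

By Lemma~\ref{lem:volterra}, $v_y=v_y\wedge v_x=r_{v_x}(\mu_y)$ for $\mu_x$-almost all $y$. So Eq.~\eqref{eq:proj} gives (b). The same equation gives (c) for $Q\in\calq_x$. If $Q\notin\calq_x$, then $m_Q\perp\mu_x$, and (c) follows from Lemma~\ref{lem:leb}(a). Finally, the part of $\mu_y$ singular to $\mu_x$ is $\sum_{Q\notin\calq_x}c_{Q,y}$ for $\mu_x$-almost all $y$. So the sum is balanced by Eq.~\eqref{eq:unit}.

Conversely, take an ordered sum and fix $x$. By (a), (b) and (c), for $\mu_x$-almost all $y$ we have
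\[
v_y+\sum_{Q\in\calq_x}c_{Q,y}=k(y,\cdot)\mu_x,
\]
where $k(y,z)=1$ for $\tau(z)<\tau(y)$, $k(y,z)=0$ for $\tau(z)>\tau(y)$, and
\[
k(y,z)=\frac{\zeta_Q(x)-\zeta_Q(z)}{\zeta_Q(y)-\zeta_Q(z)}\quad\text{for }\tau(y)=\tau(z)=t_Q .
\]
These cases cover almost all pairs, and in each of them $k(y,z)+k(z,y)=1$. Hence Eq.~\eqref{eq:char} for $\mu_x$ reduces to the balance condition.

This formula for $k$ also shows that the $c_{Q,x}$ with $Q\in\calq_x$ are the blocks of $\mu_x$. Every $Q$ lies in some $\calq_x$. Thus $P$ determines the measures $v_x$ and the classes of the $m_Q$, and with them the kernels $c_{Q,y}=r_{m_Q}(\mu_y)$.
\end{proof}

For integral operators in the usual sense, the balance condition disappears.

\begin{coro}
Suppose that all $\mu_x$ are absolutely continuous with respect to one $\sigma$-finite measure. Then $P$ is a Rota-Baxter kernel of weight zero if and only if it is an ordered sum of a Volterra kernel and countably many Cauchy kernels.
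\end{coro}

\begin{proof}
The $m_Q$ are mutually singular and absolutely continuous with respect to the given measure, so $\calq$ is countable. For countable $\calq$, condition (c) makes the measure in the balance condition zero.
\end{proof}

In general the balance condition is needed.

\begin{exam}
Let $U$ be the closed unit disc, $A$ its area measure, and $\alpha\in M(U)$. Define a bounded operator on $C([0,1]\times U)$ by
\[
Pf(s,z)=\int_0^s\!\int_U f(s',w)\,d\alpha(w)\,ds'+\int_U\frac{f(s,w)}{z-w}\,dA(w).
\]
This is an ordered sum with $T=\calq=[0,1]$, where $\pi$ and $\tau$ are the first coordinate and $m_Q=\delta_Q\otimes A$. We take $\zeta_Q(s,z)=z$ if $s=Q$, and $\zeta_Q(s,z)=\infty$ otherwise. The sum is balanced exactly when $\alpha(dw)A(dw')/(w-w')$ is antisymmetric, that is, when $\alpha\otimes A=A\otimes\alpha$. So $P$ is a Rota-Baxter operator if and only if $\alpha$ is a multiple of $A$.
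\end{exam}

The next example shows that the complex classification fails, in every weight, for operators that are not continuous.

\begin{exam}
Let $B\subset C([0,1])$ be the complex span of the functions $x^q$ with $q\in\QQ_{>0}$. The nonzero elements of $\CC+B$ form a multiplicative set. Choose a prime ideal of $C([0,1])$ that avoids it. The quotient has the cardinality of the continuum. The field of Puiseux series in $t$ is algebraically closed, and its transcendence degree over $\CC(t)$ is the continuum. So $x^q\mapsto t^{-q}$ extends to a $\CC$-algebra homomorphism $\theta$ from $C([0,1])$ to this field.

The functions $f$ for which $\theta(f)$ has no negative exponents form a subalgebra complementary to $B$. Let $-P_1$ be the projection onto $B$ along this subalgebra. Then $P_1$ is a Rota-Baxter operator of weight $1$. It is discontinuous, since $B$ is not closed. On $C([0,1]^2)$ put
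\[
Pf(s,\cdot)=\int_0^sf(s',\cdot)\,ds'+P_1\Big(\int_0^1f(s',\cdot)\,ds'\Big).
\]
For $\lambda=0$, the two sides of Eq.~\eqref{eq:RB} have the same derivative in $s$. They agree at $s=0$ by the Rota-Baxter equation for $P_1$. So $P$ is a discontinuous Rota-Baxter operator of weight zero.
\end{exam}

\subsection{Real case}

The real line carries no measure with bounded potential, and so only the tree survives.

\begin{theorem}\label{thm:real}
A real kernel is a Rota-Baxter kernel of weight zero if and only if it is a Volterra kernel. In particular, every continuous Rota-Baxter operator of weight zero on the real algebra $C(X)$ or $C_0(X)$ has the form
\[
Pf(x)=\int_{\pi(y)\le\pi(x)}f\,dm
\]
for a map $\pi$ from $X$ to a rooted real tree and a real measure $m$ along the tree.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{pp:VC}. For the other, regard $P$ as a complex kernel and let $\mu=\mu_x$. Then $k$ is real, so we may take $\zeta$ real in Lemma~\ref{lem:normal}. Suppose that $\mu$ has a plateau $L$. Choose $R$ such that $L\cap\{|\zeta|<R\}$ has positive measure, and integrate Eq.~\eqref{eq:pot} over $c\in[-R,R]$. The right side is finite. The left side is infinite, since $\int_{-R}^R|\zeta-c|^{-1}dc=\infty$ for $|\zeta|<R$.

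Hence there are no plateaus, and $\mu_x=v_x$ for all $x$. Now apply Lemma~\ref{lem:volterra}, and replace $T$ by the union of the segments $[0,\mu_x]$, which consists of real measures.
\end{proof}

On an interval we obtain a counterpart, for continuous functions, of the theorem conjectured in~\cite{ZGR} and proved in~\cite{GP}.

\begin{coro}
Let $I\subseteq\RR$ be an interval with more than one point. The continuous Rota-Baxter operators of weight zero on the real algebra $C(I)$ whose image separates points are exactly the operators $f\mapsto\int_a^xf\,dm$, where $a\in I$ and $m$ is a real Radon measure on $I$ with full support and without atoms.
\end{coro}

\begin{proof}
The listed operators have the stated properties. Conversely, for such an operator the map $\pi(x)=\mu_x$ is injective and weak$^*$ continuous. Let $\mu_x\ne0$, and let $K$ be its support, which is compact. By Lemmas~\ref{lem:tree} and~\ref{lem:volterra}, $\pi(K)$ contains a dense subset of the arc $[0,\mu_x]$. Being weak$^*$ compact, it contains the whole arc.

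Since $\pi|_K$ is a homeomorphism onto its image, $\pi^{-1}[0,\mu_x]$ is an arc in $K$ from $a=\pi^{-1}(0)$ to $x$. It is therefore the interval between $a$ and $x$, ordered by distance from $a$. Take $m=\mu_x$ on $[a,x]$ for $x>a$, and $m=-\mu_x$ on $[x,a]$ for $x<a$. These measures are consistent, have full support, and vanish on the fibres of $\pi$, which are points.
\end{proof}

\section{Rota-Baxter operators on $\bfk[x_1,\dots,x_n]$}\label{sec:poly}

Let $\bfk$ be a field of characteristic zero. For real polynomials in any number of variables, continuity alone now implies that a Rota-Baxter operator is an integral or a sum.

\begin{coro}
Let $X\subseteq\RR^n$ be closed and Zariski dense. Let $P$ be a Rota-Baxter operator of weight $\lambda$ on $\RR[x_1,\dots,x_n]$ that is continuous for uniform convergence on compact subsets of $X$. Then $P$ is given on $X$ by a Volterra kernel if $\lambda=0$, and by Eq.~\eqref{eq:forest} if $\lambda\ne0$.
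\end{coro}

\begin{proof}
By the Stone-Weierstrass theorem, $P$ extends to a continuous Rota-Baxter operator on $C(X)$. Apply Theorem~\ref{thm:real} or Theorem~\ref{thm:nonzero}.
\end{proof}

The operators $f\mapsto\int_a^xrf$ of~\cite{ZGR} are of this kind. So are the radial integrals $Pf(x)=\int_0^1(rf)(sx)\,ds/s$ with $r(0)=0$, whose tree is the union of the rays from the origin. The Cauchy transform gives polynomial operators of another kind.

\begin{exam}
Put $w=\bar z$. By the Cauchy-Pompeiu formula, the Cauchy transform of the unit disc, with area normalized to $1$, acts on monomials by
\[
P(z^aw^b)=\frac1{b+1}\begin{cases}z^aw^{b+1}-z^{a-b-1},&a>b,\\ z^aw^{b+1},&a\le b.\end{cases}
\]
The coefficients are rational, so $P$ is a Rota-Baxter operator of weight zero on $\bfk[z,w]$. It is injective, since $\partial_w\circ P$ is the identity. But $P(1)=w$ and $P(z)=zw-1$ have no common zero. Thus, in contrast with one variable, an injective operator need not have a point at which all its values vanish.
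\end{exam}

In one variable, injective operators invert a derivation~\cite[Theorem~4.1]{ZGR}. We close by extending this differential law to all operators of weight zero in several variables, with no continuity assumption. The theorem says that such an operator singles out exactly one direction of integration. A full classification in this algebraic setting remains open for $n\ge2$.

\begin{theorem}
Let $R$ be an integral domain of finite transcendence degree over $\bfk$, and let $P\ne0$ be a Rota-Baxter operator of weight zero on $R$. Let $F$ be the fraction field of the subalgebra $S=\bfk+P(R)$. Then the $\bfk$-derivations $\delta$ of $F$ for which $\delta\circ P\colon R\to F$ is $S$-linear form a vector space of dimension one over $F$. If $P$ is injective, then $F$ is the fraction field of $R$, and exactly one derivation satisfies $\delta\circ P=\mathrm{id}$.
\end{theorem}

\begin{proof}
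If $P(f)=1$, then Eq.~\eqref{eq:RB} with $g=f$ gives $1=2$. So $P(R)\cap\bfk=0$. By Eq.~\eqref{eq:RB}, $\ker P$ is an $S$-submodule of $R$, and
\[
d\colon S\to M=R/\ker P,\qquad d\big(c+P(f)\big)=f+\ker P,
\]
is a surjective derivation with kernel $\bfk$. The derivations in the statement are the extensions to $F$ of the maps $\ell\circ d$ with $\ell\in\operatorname{Hom}_S(M,F)$. So we must show that $F\otimes_SM$ has dimension one.

Suppose that it is zero. Choose nonzero $u_1,\dots,u_p\in P(R)$, with $p\ge1$, such that $S$ is algebraic over $S_0=\bfk[u_1,\dots,u_p]$. The common annihilator of the $du_i$ is a nonzero ideal of $S$, so it contains a nonzero element $a\in S_0$. Multiplying by $u_1$, we may assume that $a\in P(R)$. Then $d(a^2)=2a\,da=0$. Hence $a^2\in P(R)\cap\bfk=0$, a contradiction.

Suppose that the dimension is at least two. Choose $x,y\in S$ with $dx$ and $dy$ linearly independent over $F$. Dual functionals give derivations $\delta_1$ and $\delta_2$ of $F$ with $\delta_1x=\delta_2y=1$ and $\delta_1y=\delta_2x=0$. As $d$ is surjective, there are $w_i\in S$ with $dw_i=x^i\,dy$. Then $\delta_1w_i=0$ and $\delta_2w_i=x^i$. The derivations $\theta_j=(\operatorname{ad}\delta_1)^j\delta_2$ therefore satisfy $\theta_jw_i=\delta_1^j(x^i)$. This matrix is triangular with diagonal entries $i!$. So the infinitely many $\theta_j$ are linearly independent over $F$, which is impossible in finite transcendence degree.

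If $P$ is injective, then $M=R$. The localization $F\otimes_SR$ has dimension one and contains $1$, so $R\subseteq F$. Taking for $\ell$ this inclusion gives $\delta\circ P=\mathrm{id}$, and this equation determines $\delta$ on $S$ and hence on $F$.
\end{proof}

\end{document}
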